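# A short proof of the existence of periodic orbits with prescribed negative energy in relativistic Keplerian problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boscaggin, Feltrin and Papini proved the existence of periodic solutions with prescribed negative energy for lower-order perturbations of the relativistic Kepler problem. We give a short, self-contained proof. It uses no penalization and no Morse index theorem, and its only topological input is Brouwer's theorem. It also works under a weaker hypothesis that does not depend on the dimension. In particular, if the perturbation is nonnegative near the origin, every energy in $(-mc^2,0)$ is attained in every dimension $N\ge2$.

## 1. Introduction

Let $N\ge2$ and $m,c>0$. We look for periodic solutions $x:\mathbb R\to\mathbb R^N\setminus\{0\}$ of

$$
\frac{d}{dt}\,\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}=\nabla V(x),
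\qquad
mc^2\Big(\frac1{\sqrt{1-|\dot x|^2/c^2}}-1\Big)-V(x)=h .
\tag{1}
$$

Throughout, the energy $h\in(-mc^2,0)$ is given, and

$$
E=h+mc^2>0,\qquad K=m^2c^4-E^2=-h(h+2mc^2)>0 .
$$

The potential $V\in C^2(\mathbb R^N\setminus\{0\})$ is subject to the following hypotheses.

- **(V1)** $V=\alpha/|x|+W$ with $\alpha>0$, and $|x||W|+|x|^2|\nabla W|+|x|^3|\nabla^2W|\to0$ as $x\to0$.
- **(V2)** There is $\lambda>0$ such that $0<\lambda V(x)\le-x\cdot\nabla V(x)$ for all $x\ne0$.
- **(V3)** There are $\beta\in(0,\alpha]$ and $\eta\in(0,\infty]$ such that $V(x)\ge\beta/|x|$ for $0<|x|<\eta$.

### Previous results

The first results on this problem were perturbative and concerned $N=2,3$ [3, 5, 6]. The best known non-perturbative result is the following.

**Theorem A** (Boscaggin, Feltrin and Papini [7, Theorem 2.2]). *Assume (V1)–(V3). Put $\mu_2=4\pi^2$, and $\mu_N=1/4$ for $N\ge3$. If*

$$
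\sup_{0<\rho<\eta/2}\big(-K\rho^2+\beta E\rho+\mu_N\beta^2\big)>4\pi^2\alpha^2,
\tag{2}
$$

*then (1) has a periodic solution.*

To my knowledge, the proof in [7] is the only one available. Following Tanaka [13], it finds critical points of a penalized Maupertuis functional, removes the penalization, and analyses a possible blow-up. For $N\ge3$ it imports two substantial results from [13]. One is a bound on the Morse index of min–max critical points. The other is an intersection lemma, needed in a sharpened form whose proof is omitted in [7] because of its length.

### What is new

**Theorem 1.** *Assume (V1)–(V3). If*

$$
2\beta Er-Kr^2>\pi^2(\alpha^2-\beta^2)\qquad\text{for some } r\in(0,\eta),
\tag{3}
$$

*then (1) has a nonconstant periodic solution.*

Theorem 1 contains Theorem A. Indeed, $\mu_N\le4\pi^2$, so (2) gives $\rho\in(0,\eta/2)$ with $\beta E\rho-K\rho^2>4\pi^2(\alpha^2-\beta^2)$. Then $r=2\rho$ satisfies (3), even with $16\pi^2$ in place of $\pi^2$.

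When $\beta=\alpha$, condition (3) holds for all small $r$. This gives:

**Corollary.** *Assume (V1), (V2), and $W\ge0$ near the origin. Then (1) has a nonconstant periodic solution for every $h\in(-mc^2,0)$ and every $N\ge2$.*

This was known for $N=2$. For $N\ge3$, even with $W\ge0$ everywhere, Theorem A covers only $h>h^*\approx-0.00317\,mc^2$; see [7, Corollaries 2.3, 2.4 and Remark 2.5].

The proof of Theorem 1 occupies Sections 2–4. It simplifies the proof of [7] in three ways.

1. **There is no penalization.** We measure gradients in a scale-invariant way. One short compactness lemma (Lemma 3) then replaces the penalized Palais–Smale condition, the removal of the penalization, and the blow-up analysis.
2. **The linking is elementary and the same for all $N$.** We sweep out a spherical shell by parallel circles. The intersection property (Lemma 4) then follows directly from Brouwer's theorem. This is also the source of the weaker hypothesis.
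3. **There is no Morse index theorem.** One explicit perturbation and the inequality $N+5<3N$ take its place.

Section 5 is not needed for Theorem 1. It determines the optimal energy threshold when $\eta=\infty$.

### Sources of the ideas

The relativistic Maupertuis principle is due to Boscaggin, Dambrosio and Muñoz-Hernández [4]; see also [7, Theorem 3.1]. From [7] and Tanaka [13, 14] we keep the underlying mechanism: collapsing loops become circles, simple circles have too low a level, and multiple circles are too unstable.

Sweepouts by circles go back to Birkhoff [2], and degree-based min–max for singular systems to Bahri and Rabinowitz [1]. Our weighted gradient is in the spirit of Cerami [8], and Lemma 2 is Gordon's strong force estimate [10]. The perturbation in Section 4 is a concrete instance of the idea behind the index estimates of Lazer–Solimini [12] and Fang–Ghoussoub [9]. No result of these papers is assumed.

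Besides Brouwer's theorem and basic calculus in Hilbert space, we use one elementary fact: a locally Lipschitz image in $\mathbb R^n$ of a subset of $\mathbb R^p$ has measure zero if $p<n$.

## 2. The functional

Let $H=H^1(\mathbb R/\mathbb Z,\mathbb R^N)$, with $\|u\|^2=\int(|u|^2+|\dot u|^2)$. Integrals without limits are over $[0,1]$. Let $\Lambda\subset H$ be the open set of loops that avoid the origin. Put

$$
U=(V+E)^2-m^2c^4=V^2+2EV-K,
$$

and define $C^2$ functionals on $\Lambda$ by

$$
A(u)=\int|\dot u|^2,\qquad M(u)=A(u)\int U(u),\qquad J(u)=A(u)\int|u|^{-2}.
$$

**Lemma 1.** *A critical point $u$ of $M$ with $M(u)>0$ can be reparametrized as a nonconstant periodic solution of (1).*

*Proof.* The numbers $A=A(u)$ and $B=\int U(u)$ are positive, and $2B\ddot u=A\nabla U(u)$. Hence $B|\dot u|^2-AU(u)$ is constant, and its mean is zero. So $z(s)=u(s\sqrt{B/A})$ satisfies

$$
z''=\tfrac12\nabla U(z),\qquad |z'|^2=U(z).
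\tag{4}
$$

Define a new time by $c\,dt=(V(z)+E)\,ds$, and put $x(t)=z(s)$. Then $x$ is periodic and $\dot x=cz'/(V+E)$. Therefore $1-|\dot x|^2/c^2=m^2c^4/(V+E)^2$, which is the energy equation in (1). The momentum $m\dot x/\sqrt{1-|\dot x|^2/c^2}$ equals $z'/c$, and its $t$-derivative is $z''/(V+E)=\nabla V$. ∎

**Scaling.** Put $U_\rho(x)=\rho^2U(\rho x)$ for $\rho>0$, and $U_0(x)=\alpha^2/|x|^2$. Let $M_\rho(w)=A(w)\int U_\rho(w)$, so that

$$
M_\rho(w)=M(\rho w)\quad(\rho>0),\qquad M_0=\alpha^2J .
$$

By (V1), $\rho V(\rho x)\to\alpha/|x|$ in $C^2_{\rm loc}(\mathbb R^N\setminus\{0\})$ as $\rho\to0$. Hence $U_\rho\to U_0$ in the same sense, and

$$
M_\rho(w),\ M_\rho'(w),\ M_\rho''(w)\ \text{ are continuous in }(\rho,w)\in[0,\infty)\times\Lambda .
\tag{5}
$$

For a critical point $w$ of $M_0$ at a positive level, (4) holds with $U_0$ in place of $U$. It gives $(|z|^2)''=0$. By periodicity $|z|$ is constant, so (4) is a harmonic oscillator. Thus $w$ is a *$k$-fold circle*:

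$$
w(t)=R\,(e_1\cos2\pi kt+e_2\sin2\pi kt),\qquad M_0(w)=4\pi^2k^2\alpha^2,
\tag{6}
$$

where $R>0$, $k\ge1$ is an integer, and $e_1,e_2$ are orthonormal.

**Compactness.** By (V2), $s^\lambda V(sx)$ is nonincreasing in $s$. So $V\to0$ and $U\to-K$ at infinity. Also by (V2),

$$
-x\cdot\nabla U\ge2\lambda(V+E)V\ge\lambda(U+K).
$$

It follows that

$$
M'(u)u=2M(u)+A(u)\int u\cdot\nabla U(u)\le(2-\lambda)M(u)-\lambda KA(u).
\tag{7}
$$

**Lemma 2.** *For every $C>0$ there is $\kappa>0$ such that $\min|u|\ge\kappa\|u\|$ for all $u\in\Lambda$ with $\|u\|\le C$ and $M(u)\le C$.*

*Proof.* These loops lie in a fixed ball. On that ball $U+K\ge V^2\ge a/|x|^2$ for some $a>0$, by (V1) and the positivity of $V$. Hence $aJ(u)\le M(u)+KA(u)\le C+KC^2$. The claim follows from the two inequalities

$$
\log\frac{\max|u|}{\min|u|}\le\int\frac{|\dot u|}{|u|}\le\sqrt{J(u)},
\qquad
\|u\|^2\le(1+J(u))\max|u|^2 .\qquad ∎
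$$

We work with the weighted gradient

$$
g(u)=\|u\|\,\nabla M(u)\in H .
$$

**Lemma 3.** *Suppose $M(u_j)\to b>0$ and $g(u_j)\to0$. Write $u_j=\rho_jw_j$ with $\rho_j=\|u_j\|$. Then, along a subsequence, $\rho_j\to\rho\in[0,\infty)$ and $w_j\to w\in\Lambda$ strongly, with $M_\rho(w)=b$ and $M_\rho'(w)=0$.*

*Proof.* Since $M'(u_j)u_j\to0$, inequality (7) bounds $A(u_j)$. For large $j$ we have $M(u_j)>0$, so $u_j$ meets the bounded set $\{U>0\}$. Thus $\rho_j$ is bounded.

Along a subsequence, $\rho_j\to\rho$, and $w_j\to w$ weakly in $H$ and uniformly. By Lemma 2, $w\in\Lambda$. Since $\nabla M_{\rho_j}(w_j)=g(u_j)\to0$,

$$
o(1)=M_{\rho_j}'(w_j)(w_j-w)=2\int U_{\rho_j}(w_j)\int\dot w_j\cdot(\dot w_j-\dot w)+o(1).
$$

Here $\int U_{\rho_j}(w_j)=M(u_j)/A(w_j)\ge M(u_j)\to b$. So $\int\dot w_j\cdot(\dot w_j-\dot w)\to0$, and $w_j\to w$ strongly. Now apply (5). ∎

## 3. The min–max level

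Fix $r$ as in (3) and put

$$
b_*=4\pi^2\beta^2+4(2\beta Er-Kr^2).
$$

Condition (3) says that $b_*>4\pi^2\alpha^2$. Fix $b_0\in(4\pi^2\alpha^2,b_*)$. We know that $|x|^2U\to\alpha^2$ at the origin and that $U<0$ near infinity. So we can choose $0<r_0<r<r_1$ such that $4\pi^2|x|^2U(x)\le b_0$ on the spheres $|x|=r_0$ and $|x|=r_1$.

Sweep out the shell $r_0\le|x|\le r_1$ by the parallel circles

$$
\sigma_y(t)=(y_1\cos2\pi t,\ y_1\sin2\pi t,\ y_2,\dots,y_{N-1}),
$$

where $y$ ranges over

$$
D=\{y\in\mathbb R^{N-1}:\ y_1\ge0,\ r_0\le|y|\le r_1\}.
$$

Note that $|\sigma_y(t)|=|y|$ and $A(\sigma_y)=4\pi^2y_1^2$. If $y\in\partial D$, then either $\sigma_y$ is constant or $|y|\in\{r_0,r_1\}$. In both cases

$$
M(\sigma_y)\le b_0\qquad(y\in\partial D).
\tag{8}
$$

Let $\Gamma$ be the set of Lipschitz maps $\gamma:D\to\Lambda$, $y\mapsto\gamma_y$, that agree with $\sigma$ on $\partial D$. Define

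$$
b=\inf_{\gamma\in\Gamma}\max_{y\in D}M(\gamma_y),
\qquad
\Gamma_\varepsilon=\{\gamma\in\Gamma:\ \max_{y\in D}M(\gamma_y)\le b+\varepsilon\}.
$$

Call a loop $u\in\Lambda$ *antipodal* if, for some $t$, the segment from $u(0)$ to $u(t)$ contains the origin.

**Lemma 4.** *Let $\ell:\Lambda\to(0,\infty)$ be locally Lipschitz, with $\ell(\sigma_y)=|y|$. Then every $\gamma\in\Gamma$ contains an antipodal loop $\gamma_y$ with $\ell(\gamma_y)=r$.*

*Proof.* The set $F=\{\ell(\gamma_y):\gamma_y\text{ is antipodal}\}$ is compact. Suppose $r\notin F$. Choose a Lipschitz function $\chi:\mathbb R\to[0,1]$ that vanishes on $F\cup\{r_0,r_1\}$ and equals $1$ on an open interval $I$ with $r\in I\subset(r_0,r_1)$. The loops

$$
v_y(t)=\gamma_y(t)+\chi(\ell(\gamma_y))\,\big(\gamma_y(0)-\gamma_y(t)\big)
$$

avoid the origin, and $v_y=\sigma_y$ for $y\in\partial D$.

The map $(y,t)\mapsto\sigma_y(t)$ from $D\times\mathbb R/\mathbb Z$ onto the shell is injective, except that it collapses the circles with $y_1=0$. Those $y$ lie in $\partial D$. Therefore

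$$
G(\sigma_y(t))=\ell(\gamma_y)\,\frac{v_y(t)}{|v_y(t)|}
$$

defines a continuous map $G$ from the shell to $\mathbb R^N$, equal to the identity on both boundary spheres. Extend $G$ by the identity on $|x|\le r_0$. By Brouwer's theorem, its image contains the ball $|x|\le r_1$.

On the other hand, every point of the image with norm in $I$ has the form $\ell(\gamma_y)\gamma_y(0)/|\gamma_y(0)|$. These points lie in a Lipschitz image of $D\subset\mathbb R^{N-1}$, which has measure zero in $\mathbb R^N$. This is a contradiction. ∎

Apply Lemma 4 with $\ell(u)=\max|u|$. Every $\gamma\in\Gamma$ then contains an antipodal loop $u$ with $\max|u|=r$. For this loop we have three estimates.

- The closed spherical curve $u/|u|$ passes through two antipodal points, so its length is at least $2\pi$. Hence $\sqrt{J(u)}\ge\int|\dot u|/|u|\ge2\pi$.
- Let $p$ be a point of the loop with $|p|=r$. One of the oppositely directed vectors $u(0),u(t)$ has nonpositive scalar product with $p$, and so lies at distance at least $r$ from $p$. Hence $\sqrt{A(u)}\ge\int|\dot u|\ge2r$.
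- By (V3), $U(u)\ge\beta^2|u|^{-2}+(2\beta E/r-K)$. The bracket is positive by (3).

Together these give $M(u)\ge4\pi^2\beta^2+4r^2(2\beta E/r-K)=b_*$. Thus

$$
b\ge b_*>b_0>4\pi^2\alpha^2 .
\tag{9}
$$

Next comes the usual deformation argument. Write $\nu=\|g\|/(1+\|g\|)$.

**Lemma 5.** *For every $\varepsilon>0$ and $\gamma\in\Gamma_\varepsilon$ there are $y\in D$ and $u\in\Lambda$ such that*

$$
b\le M(u)\le M(\gamma_y)\le b+\varepsilon,\qquad
\nu(u)\le\sqrt\varepsilon,\qquad
\|u-\gamma_y\|\le3\sqrt\varepsilon\,\|u\| .
$$

*Proof.* The vector field $X(u)=-\|u\|\,g(u)/(1+\|g(u)\|)$ is locally Lipschitz on $\Lambda$, and

$$
\|X(u)\|=\nu(u)\|u\|\le\|u\|,\qquad M'(u)X(u)\le-\nu(u)^2 .
$$

Along its flow $\phi_s$, the functional $M$ does not increase, and the norm changes by a factor of at most $e^s$ in time $s$. By Lemma 2, a flow line cannot reach $\partial\Lambda$ in finite time. So $\phi_s$ exists for all $s\ge0$.

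Put $\tau(y)=\min\{1,(M(\gamma_y)-b_0)_+/(b-b_0)\}$. By (8), the family $y\mapsto\phi_{\tau(y)}(\gamma_y)$ belongs to $\Gamma$. Hence $M(\phi_{\tau(y)}(\gamma_y))\ge b$ for some $y$. For this $y$ we have $M(\gamma_y)\ge b$, so $\tau(y)=1$ and

$$
\int_0^1\nu(\phi_s(\gamma_y))^2\,ds\le\varepsilon .
$$

Choose a point $u$ on this piece of flow line with $\nu(u)\le\sqrt\varepsilon$. The piece has length at most $e\|u\|\int_0^1\nu(\phi_s(\gamma_y))\,ds\le3\sqrt\varepsilon\,\|u\|$. ∎

## 4. Proof of Theorem 1

By Lemma 1, it suffices to show that $b$ is a critical value of $M$. Suppose it is not. Then only $\rho=0$ can occur in Lemma 3. By Lemmas 5 and 3, $b$ is therefore a critical value of $M_0$. By (6) and (9),

$$
b=4\pi^2k^2\alpha^2\qquad\text{for an integer }k\ge2 .
$$

Let $\mathcal C$ be the compact set of $k$-fold circles of norm $1$, and put

$$
d(u)=\|u\|+\operatorname{dist}(u/\|u\|,\mathcal C).
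$$

The property $d(u_j)\to0$ is unaffected by perturbations of $u_j$ of size $o(\|u_j\|)$. So Lemmas 5 and 3 give the following statement.

> **(∗)** If $\gamma^j\in\Gamma_{\varepsilon_j}$ and $\varepsilon_j\to0$, then there are $y_j\in D$ with $M(\gamma^j_{y_j})\ge b$ and $d(\gamma^j_{y_j})\to0$.

If $N=2$, this is already a contradiction. Every loop of a family in $\Gamma$ has winding number $1$, whereas loops with small $d$ have winding number $\pm k$.

Let $N\ge3$. We contradict (∗) by bending the loops with small $d$ out of their plane.

**Step 1: directions of descent.** Let $\mathcal P=\operatorname{span}\{1,\cos2\pi t,\sin2\pi t\}$. Let $T=\mathcal P^N\subset H$, a space of dimension $3N$. Put $t_*=1/(4k)$ and

$$
T_u=\{v\in T:\ v(t)\perp u(0)\text{ and }v(t)\perp u(t_*)\text{ for all }t\}.
$$

The orthogonal complement of $T_u$ in $T$ is $\{\varphi\,u(0)+\psi\,u(t_*):\varphi,\psi\in\mathcal P\}$.

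Let $w\in\mathcal C$ have radius $R$, and let $v\in T_w\setminus\{0\}$. Then $v$ is normal to the plane of $w$, so

$$
J(w+sv)=\big(4\pi^2k^2R^2+s^2A(v)\big)\int\frac{1}{R^2+s^2|v|^2}.
$$

Since $A(v)\le4\pi^2\int|v|^2$ and $k\ge2$, it follows that

$$
J''(w)[v,v]=\frac2{R^2}\Big(A(v)-4\pi^2k^2\int|v|^2\Big)<0 .
$$

The set $\mathcal C$ and the unit sphere of $T$ are compact. So by (5) there is $\delta>0$ such that, whenever $d(u)\le\delta$:

- $M(u)>b_0$, and the vectors $u(0),u(t_*)$ are linearly independent;
- for all unit vectors $v\in T_u$ and all $s\in[0,\delta]$, the loop $u/\|u\|+sv$ lies in $\Lambda$, and $M''_{\|u\|}(u/\|u\|+sv)[v,v]\le-2\delta$.

For such $u,v,s$, Taylor's formula gives

$$
M(u+s\|u\|v)\le M(u)+s\langle g(u),v\rangle-\delta s^2 .
\tag{10}
$$

We may assume $\delta\le1$.

**Step 2: a continuous choice of direction.** Let $\gamma\in\Gamma_\varepsilon$. The compact set $D'=\{y\in D:d(\gamma_y)\le\delta\}$ is disjoint from $\partial D$, by (8). Let $P$ be the orthogonal projection of $H$ onto $T$. For $y\in D'$, let $P_y$ be the orthogonal projection onto $T_{\gamma_y}$. It is Lipschitz in $y$, by the linear independence above.

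Consider the set

$$
\{Pg(\gamma_y)+\varphi\,\gamma_y(0)+\psi\,\gamma_y(t_*):\ y\in D,\ \varphi,\psi\in\mathcal P\}\subset T .
$$

It is a locally Lipschitz image of $D\times\mathbb R^6\subset\mathbb R^{N+5}$. Since $N+5<3N$, it has measure zero in $T$. Choose $a\in T$ outside this set with $\|a\|\le\varepsilon$. Then $P_y(a-g(\gamma_y))\ne0$ for all $y\in D'$. So

$$
v_y=\frac{P_y(a-g(\gamma_y))}{\|P_y(a-g(\gamma_y))\|}\in T_{\gamma_y}
$$

is a Lipschitz field of unit vectors on $D'$. It satisfies $\langle g(\gamma_y),v_y\rangle\le\langle a,v_y\rangle\le\varepsilon$.

**Step 3: the contradiction.** Put $s_y=(\delta-d(\gamma_y))_+$. Define $\tilde\gamma_y=\gamma_y+s_y\|\gamma_y\|v_y$ on $D'$, and $\tilde\gamma_y=\gamma_y$ elsewhere. Since $s_y$ is Lipschitz and vanishes outside $D'$, we have $\tilde\gamma\in\Gamma$. By (10),

$$
M(\tilde\gamma_y)\le b+2\varepsilon-\delta s_y^2\qquad(y\in D).
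\tag{11}
$$

Carry out this construction for $\gamma^j\in\Gamma_{\varepsilon_j}$ with $\varepsilon_j\to0$, and apply (∗) to the families $\tilde\gamma^j\in\Gamma_{2\varepsilon_j}$. We obtain $y_j$ with

$$
M(\tilde\gamma^j_{y_j})\ge b,\qquad d(\tilde\gamma^j_{y_j})\to0 .
$$

By (11), the numbers $s_j=(\delta-d(\gamma^j_{y_j}))_+$ tend to $0$. Since $\|\tilde\gamma^j_{y_j}-\gamma^j_{y_j}\|=s_j\|\gamma^j_{y_j}\|$, it follows that $d(\gamma^j_{y_j})\to0$ as well. But then $s_j\to\delta>0$. This contradiction proves Theorem 1, and with it Theorem A. ∎

## 5. Complement: the optimal threshold when $\eta=\infty$

A different choice of $\ell$ in Lemma 4 gives the sharp form of [7, Corollary 2.4].

**Theorem 2.** *Let $N\ge2$ and $0<\beta\le\alpha$, and put $h_0=-mc^2\big(1-\sqrt{1-\beta^2/\alpha^2}\big)$.*

*(a) If $h_0<h<0$, then (1) has a nonconstant periodic solution for every $V$ satisfying (V1)–(V3) with $\eta=\infty$.*

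*(b) If $-mc^2<h<h_0$, then there is such a $V$ for which (1) has no periodic solution.*

*Proof.* The polynomial $q(s)=\beta^2+2\beta Es-Ks^2$ has its maximum at $r=\beta E/K$, and $q(r)=\beta^2m^2c^4/K$. So $q(r)>\alpha^2$ in case (a), and $q(r)<\alpha^2$ in case (b).

(a) Condition (3) was used only to obtain (9). We repeat Section 3 with the present $r$ and with $b_*=4\pi^2q(r)$. Apply Lemma 4 with $\ell(u)=(\int|u|^{-1})^{-1}$. It gives an antipodal loop $u$ with $\int|u|^{-1}=1/r$. By (V3) and the Cauchy–Schwarz inequality, $\int U(u)\ge q(r)/r^2$.

It remains to prove $A(u)\ge4\pi^2r^2$. This is a form of Gordon's inequality [11], and we prove it by the Levi-Civita substitution. The curve $u/|u|$ has length at least $2\pi$. Let $\theta(t)$ be its arclength function, scaled down so that $\theta(0)=0$ and $\theta(1)=2\pi$. Put $\zeta=|u|^{1/2}e^{i\theta/2}$. Then $|\frac{d}{dt}\zeta^2|\le|\dot u|$. In the time $d\tau=dt/|u|$, the function $\zeta$ is antiperiodic on $[0,1/r]$. Wirtinger's inequality gives

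$$
A(u)\ge4\int_0^{1/r}\Big|\frac{d\zeta}{d\tau}\Big|^2d\tau\ge4\pi^2r^2\int_0^{1/r}|\zeta|^2\,d\tau=4\pi^2r^2 .
$$

Hence $M(u)\ge b_*$, and the rest of the proof is unchanged.

(b) Choose a smooth function $f$ on $[0,\infty)$ with $f(0)=\alpha^2$, $f'<0$ and $f\ge q$, and with $f=q$ on $[2r,\infty)$. Put

$$
V(x)=\sqrt{m^2c^4+f(|x|)/|x|^2}-E,\qquad\text{so that}\quad U(x)=f(|x|)/|x|^2 .
$$

Since $m^2c^4+q(s)/s^2=(E+\beta/s)^2$, we have $V\ge\beta/|x|$, with equality for $|x|\ge2r$. This gives (V3). The function $|x|V(x)$ is smooth in $|x|\in[0,\infty)$ and equals $\alpha$ at $0$, which gives (V1). The ratio $-x\cdot\nabla V/V$ is positive for $0<|x|\le2r$, because there $f\ge q(2r)=\beta^2$ and $f'<0$. It tends to $1$ at the origin and equals $1$ for $|x|\ge2r$. This gives (V2).

Finally, along a solution of (1) the momentum is $p=(V+E)\dot x/c^2$, and

$$
\frac{d}{dt}(x\cdot p)=\frac{2U+x\cdot\nabla U}{2(V+E)}=\frac{f'(|x|)}{2|x|(V+E)}<0 .
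$$

So no solution is periodic. ∎
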